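\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\nz}{\operatorname{nz}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\test}{\operatorname{test}}
\newcommand{\Sh}{\operatorname{Sh}}

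\begin{document}

\title[The number of complex group algebras]
{The number of complex group algebras\\ of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C15, 20C05; Secondary 20D60, 20D15}

\keywords{Complex group algebras, character degrees, Brauer's
Problem 1, enumeration of finite groups, solvable groups}


\begin{abstract}
We prove that there are $N^{(2/27+o(1))(\log_2N)^2}$ pairwise
non-isomorphic complex group algebras of dimension at most $N$. On
the logarithmic scale, there are therefore as many complex group
algebras as there are finite groups. For integers $n$ composed of a
fixed finite set of primes, we show that the logarithm of the number
of complex group algebras of dimension $n$ has order of magnitude
$\min\{\tau(n)\log n,(\log n)^3\}$, where $\tau$ is the divisor
function. It is asymptotic to the logarithm of the number of groups
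of order $n$ as soon as $\tau(n)/(\log n)^2\to\infty$. These results
answer the counting form of Brauer's Problem~1. The main step is to
recover a generic system of alternating matrices over $\FF_p$ from
the character degrees of a solvable group which is only slightly
larger than the $p$-group defined by that system.
\end{abstract}

\maketitle

\section{Introduction}

The complex group algebra $\CC G$ of a finite group $G$ has one
simple component for each irreducible character $\chi$ of $G$, namely
the algebra of complex matrices of size $\chi(1)$. To know $\CC G$ up
to isomorphism is thus to know a single list of integers: the
character degrees of $G$, repeated according to their multiplicities.

The first two problems in R.~Brauer's list~\cite{Brauer} ask which
algebras arise in this way, and when different groups give the same
algebra. General results on the first problem are scarce. The best
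known one, due to A.~Moret\'o~\cite{Moreto} and
D.~Craven~\cite{Craven}, bounds the dimension of $\CC G$ in terms of
the largest multiplicity of a character degree. Work on the second
problem has revealed two extremes. On the one hand, every
quasi-simple group is determined by its complex group algebra. The
proof of this was completed by C.~Bessenrodt, H.\,N.~Nguyen,
J.\,B.~Olsson and H.\,P.~Tong-Viet~\cite{BNOT}; see \cite{Bian-Yang}
for its failure for almost simple groups. On the other hand,
D.\,S.~Passman~\cite{Passman} showed by counting that very large
families of $p$-groups share one group algebra. An observation of
B.~Huppert, quoted in~\cite{BNOT} to illustrate the behavior of
solvable groups, is that the $2328$ groups of order $2^7$ yield just
$30$ algebras.

The two problems have a common quantitative form. Let $f(n)$ be the
number of groups of order $n$, and let $a(n)$ be the number of their
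complex group algebras, both up to isomorphism. How large is $a(n)$,
and how does it compare with $f(n)$? By the theorems of
G.~Higman~\cite{Higman2}, C.~Sims~\cite{Sims} and
L.~Pyber~\cite{Pyber}, there are $N^{(2/27+o(1))(\log_2N)^2}$ groups
of order at most $N$. The lower bound comes from $2$-groups, and
recent preprints~\cite{Li-Qiao,Su-Xia} show that almost all finite
groups are $2$-groups. Since the $2$-groups of order at most $N$ give
only $N^{O(\log N)}$ algebras, one might expect group algebras to be
far less numerous than groups. We prove that, on the logarithmic
scale, they are equally numerous.

\begin{theoremA}
Let $L=\log_2N$. As $N\to\infty$, we have
\[\log_2\sum_{n\leq N}a(n)=\frac{2}{27}L^3+O(L^{17/6}).\]
In particular,
$\sum_{n\leq N}a(n)=\big(\sum_{n\leq N}f(n)\big)^{1-o(1)}$.
\end{theoremA}

The lower bound is attained by solvable $\{2,3,5\}$-groups of derived
length at most $3$. We will see that groups with only two prime
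divisors do not suffice.

For an individual order $n$, there are two evident upper bounds. One
is $a(n)\leq f(n)$. The other is $a(n)\leq(n+1)^{\tau(n)}$, where
$\tau(n)$ is the number of divisors of $n$; it holds because every
character degree divides $n$. Our second result says that, for a
fixed set of primes, the smaller of these bounds is always correct up
to a constant factor in the exponent.

\begin{theoremB}
Let $\pi$ be a finite set of primes. For all sufficiently large
$\pi$-numbers $n$, we have
\[\log a(n)\asymp\min\{\tau(n)\log n,\ (\log n)^3\},\]
with implied constants depending only on $\pi$. In particular,
$a(p^e)=p^{\Theta(e^2)}$ for every fixed prime $p$.
\end{theoremB}

The two expressions in Theorem~B meet when $\tau(n)=(\log n)^2$. Past
this threshold we obtain an asymptotic formula.

\begin{theoremC}
Let $\pi$ be a finite set of primes, and let
$n=\prod_{p\in\pi}p^{e_p}$ tend to infinity in such a way that
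$\tau(n)/(\log n)^2\to\infty$. Then
\[\log a(n)\sim\log f(n)\sim\frac2{27}\sum_{p\in\pi}e_p^3\log p.\]
\end{theoremC}

If $|\pi|\geq3$, then Theorem~C applies to almost all $\pi$-numbers.
Indeed, apart from a proportion tending to zero, the $\pi$-numbers up
to $N$ have $e_p\geq(\log N)^{3/4}$ for every $p\in\pi$. The
consequences for Brauer's second problem are recorded in
Corollary~\ref{fibers}. Our results are enumerative and do not give a
criterion for a particular algebra to be a group algebra. We also
leave open the best constants in Theorem~B.

The proofs begin, as does Higman's lower bound for $f(p^e)$, with a
system of $m$ alternating $d\times d$ matrices over $\FF_p$. Such a
system defines a $p$-group of order $p^{d+m}$ whose character degrees
are given by the ranks of the linear combinations of the matrices.
This correspondence is well known, and is developed systematically by
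E.\,A.~O'Brien and C.~Voll~\cite{OBrien-Voll}. Groups of this kind
were used by I.\,M.~Isaacs~\cite{Isaacs2} to prescribe sets of
character degrees, and by N.~Boston and Isaacs~\cite{Boston-Isaacs}
to show that the number of class numbers of groups of order $p^9$ is
unbounded as $p$ grows. The ranks alone remember very little about
the system. We enlarge the group by a factor $p^{o(d+m)}$ in such a
way that every entry of every matrix can be recovered from the
multiplicities of the character degrees. To keep the enlargement
small, we use the linearization of polynomial matrices, which goes
back to Higman~\cite{Higman1} and L.~Valiant~\cite{Valiant}.

In Section~\ref{section-upper} we collect the upper bounds and attach
a polynomial to each group algebra. The building blocks of our groups
are described in Section~\ref{section-groups}, and
Section~\ref{section-lemmas} contains some lemmas on matrices. In
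Section~\ref{section-ranks} we show how to read ranks of polynomial
matrices from a group algebra, and we apply this in
Section~\ref{section-recovering} to recover alternating matrices.
Theorem~A is proved in Section~\ref{section-A}, and Theorems~B and~C
in Section~\ref{section-BC}.

\begin{notation}
We write $e_p(n)$ for the exponent of the prime $p$ in $n$, and
$n_{p'}$ for the $p'$-part of $n$. We put $[s]=\{0,1,\ldots,s-1\}$.
Vectors are rows, their coordinates are numbered from $0$, and
$\be_0,\be_1,\ldots$ are the standard basis vectors. The support of a
vector is the set of positions of its non-zero coordinates. An
alternating matrix is a skew-symmetric matrix with zero diagonal. In
Sections~\ref{section-groups}--\ref{section-recovering} we fix a
prime $p$ and a primitive complex $p$th root of unity $\omega$, we
write $\FF=\FF_p$, and implied constants depend only on $p$. For
character theory we follow~\cite{Isaacs}.
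\end{notation}


\section{Upper bounds and degree polynomials}\label{section-upper}

We first state the known estimate for the number of groups. Put
\[H(n)=\frac2{27}\sum_p e_p(n)^3\log p.\]

\begin{lemma}[Higman, Sims, Pyber]\label{groups}
We have $\log f(n)=H(n)+O((\log n)^{8/3})$, with an absolute implied
constant.
\end{lemma}

\begin{proof}
Let $e_p=e_p(n)$ and $\mu=\max_pe_p\leq\log_2n$. By
\cite{Higman2,Sims}, we have $f(p^e)=p^{2e^3/27+O(e^{8/3})}$
uniformly in $p$. By~\cite{Pyber}, at most $n^{O(\mu)}$ groups of
order $n$ have Sylow subgroups of prescribed isomorphism types. Hence
\[\prod_pf(p^{e_p})\leq f(n)\leq n^{O(\mu)}\prod_pf(p^{e_p}).\]
The lemma follows, since $\sum_pe_p^{8/3}\log p\leq\mu^{5/3}\log n$.
\end{proof}

Pyber's theorem depends on the classification of finite simple
groups. None of our lower bounds does. Together with the inequality
$a(n)\leq(n+1)^{\tau(n)}$, Lemma~\ref{groups} gives
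\begin{equation}\label{upper}
\log a(n)=O\big(\min\{\tau(n)\log n,\ (\log n)^3\}\big).
\end{equation}

Take an indeterminate $X_r$ for each prime $r$. We define the
\emph{degree polynomial} of $G$ to be
\[\Phi(G)=\sum_{\chi\in\Irr(G)}\chi(1)^2\prod_rX_r^{e_r(\chi(1))}.\]
Two groups have the same degree polynomial exactly when their complex
group algebras are isomorphic. Moreover,
$\Phi(G_1\times G_2)=\Phi(G_1)\Phi(G_2)$, and the value of $\Phi(G)$
at $(1,1,\ldots)$ is $|G|$. If $\lambda$ is a linear character of a
central subgroup of $G$, then $\Phi(G|\lambda)$ denotes the part of
the sum coming from the characters lying over $\lambda$.

\begin{lemma}\label{products}
The following hold:
\begin{enumerate}
\item If $n_0\mid n$, then $a(n)\geq a(n_0)$.
\item If $n_1\cdots n_s\mid n$, then
$a(n)\geq s^{-\log_2n}\,a(n_1)\cdots a(n_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~(1), take direct products with a cyclic group of order
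$n/n_0$. For part~(2), we may now assume that $n=n_1\cdots n_s$. Let
$G=G_1\times\cdots\times G_s$ with $|G_i|=n_i$. The polynomial
$\Phi(G)$ has total degree at most $\log_2n$, so it has at most
$\log_2n$ irreducible factors over $\QQ$, counted with multiplicity.
The distribution of these factors among the $\Phi(G_i)$ determines
each $\Phi(G_i)$ up to a scalar, and the scalar is determined by
$n_i$. Thus at most $s^{\log_2n}$ tuples
$(\Phi(G_1),\ldots,\Phi(G_s))$ have a given product.
\end{proof}


\section{Character degrees of two families of groups}\label{section-groups}

The groups that we use are central products of a large $p$-group with
several small groups. The first factor comes from the following
standard construction, which we spell out in order to include $p=2$.

\begin{lemma}\label{class two}
Let $M$ be a linear map from $\FF^w$ to the space of alternating
$b\times b$ matrices over $\FF$. There is a group $P$ of order
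$p^{b+w}$ with a central subgroup $Z=\FF^w$ such that $P/Z$ is
abelian and
\[\Phi(P|\lambda_u)=p^bX_p^{\rk M(u)/2}\quad\text{for all }u\in\FF^w,\]
where $\lambda_u\in\Irr(Z)$ is given by $\lambda_u(z)=\omega^{uz^T}$.
\end{lemma}

\begin{proof}
Let $M_i$ be the strictly upper triangular part of $M(\be_i)$, and
put $\beta(v,v')=(vM_iv'^T)_{i\in[w]}$. Since $\beta$ is bilinear,
the rule
\[(v,z)(v',z')=(v+v',\,z+z'+\beta(v,v'))\]
makes $P=\FF^b\times\FF^w$ a group. The commutator of $(v,z)$ and
$(v',z')$ lies in the central subgroup $Z=0\times\FF^w$, and
$\lambda_u$ takes the value $\omega^{vM(u)v'^T}$ on it. If
$\chi\in\Irr(P)$ lies over $\lambda_u$, it follows that $\bZ(\chi)/Z$
is the radical of $M(u)$. By~\cite[Theorem~2.31]{Isaacs}, we get
$\chi(1)^2=|P:\bZ(\chi)|=p^{\rk M(u)}$. The squares of the degrees of
the characters over $\lambda_u$ add up to $|P:Z|=p^b$, and the lemma
follows.
\end{proof}

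Each of the other factors will record, in the $p'$-parts of the
character degrees, whether one coordinate of $u$ is zero.

\begin{lemma}\label{marker}
Let $r\neq p$ be a prime and let $D$ be a positive multiple of $p-1$.
There are a group $T$ of order $p^3r^{2D+1}$, a central subgroup
$Z_T$ of order $p$, and polynomials $\alpha,\beta$ such that:
\begin{enumerate}
\item $\Phi(T|1_{Z_T})=\alpha$, and $\Phi(T|\lambda)=\beta$ for every
non-principal $\lambda\in\Irr(Z_T)$;
\item $\alpha$ and $\beta$ form a basis of the $\QQ(X_p)$-vector
space spanned by $1$ and $X_r^D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V=\FF_r^D$ has an automorphism $\sigma$ of order $p$
without non-zero fixed vectors: take a direct sum of companion
matrices of $1+x+\cdots+x^{p-1}$. Let $E=V\times V^*\times\FF_r$ be
the extraspecial group with multiplication
\[(v,\varphi,c)(v',\varphi',c')=(v+v',\varphi+\varphi',c+c'+\varphi(v')),\]
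and let $\sigma$ act on $E$ by
$(v,\varphi,c)\mapsto(\sigma v,\varphi\circ\sigma^{-1},c)$. Write
$h=r^{2D}$, $X=X_p$ and $Y=X_r^D$. The group $E$ has $h$ linear
characters, of which $\sigma$ fixes only the principal one. It also
has $r-1$ irreducible characters of degree $r^D$. These are
determined by their restrictions to $\bZ(E)$, so $\sigma$ fixes all
of them.

Let $Q$ be a non-abelian group of order $p^3$, let $Q_0$ be a maximal
subgroup of $Q$, and let $Q$ act on $E$ through
$Q/Q_0\cong\langle\sigma\rangle$. Put $T=E\rtimes Q$ and
$Z_T=\bZ(Q)$. Then $T/Z_T\cong(E\rtimes\langle\sigma\rangle)\times
C_p$, and Clifford theory gives
\[\alpha=p^2\big(1+(h-1)X+(r-1)hY\big).\]
Now let $\lambda\neq1_{Z_T}$. As $[Q_0,Q]=Z_T$, none of the $p$
extensions of $\lambda$ to $Q_0$ is $Q$-invariant, and so they form
one orbit. If $\lambda_0$ is one of them, induction from
$E\times Q_0$ gives a bijection $\psi\mapsto(\psi\times\lambda_0)^T$
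from $\Irr(E)$ to the set of irreducible characters of $T$ over
$\lambda$. Therefore
\[\beta=p^2X\,\Phi(E)=p^2hX\big(1+(r-1)Y\big).\]
The determinant of $\alpha,\beta$ with respect to $1,Y$ is
$p^4h(h-1)(r-1)X(X-1)\neq0$, which proves part~(2).
\end{proof}


\section{Some lemmas on matrices}\label{section-lemmas}

\subsection{Programs and linearization}
Lemma~\ref{class two} requires a matrix depending linearly on $u$,
whereas our matrices will depend on $u$ polynomially. We measure the
difference by means of algebraic branching programs; see
\cite{Nisan,Valiant}.

A \emph{program} on $\FF^w$ is a finite acyclic directed graph,
possibly with parallel edges, whose edges are labeled by affine
functions $\FF^w\to\FF$. It has a list of \emph{inputs}, which are
vertices without incoming edges, and a disjoint list of
\emph{outputs}, which are vertices without outgoing edges. The other
vertices are \emph{inner}. The program computes the matrix function
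whose $(i,j)$-entry is the sum, over all paths from the $i$th input
to the $j$th output, of the product of the labels along the path. We
write $\cost(U)$ for the least number of inner vertices in a program
computing $U$. Thus a matrix with affine entries has cost $0$,
whatever its size.

\begin{lemma}\label{rules}
The following hold:
\begin{enumerate}
\item $\cost(U^T)=\cost(U)$, and $\cost(cU)\leq\cost(U)$ for
$c\in\FF$.
\item The cost of a sum, or of a block matrix, is at most the sum of
the costs of the summands, or of the blocks.
\item If $U$ has $b$ columns, then
$\cost(UU')\leq\cost(U)+\cost(U')+b$.
\item If $U$ is scalar-valued and $\varphi:\FF\to\FF$ is any map,
then $\cost(\varphi\circ U)=O(1+\cost(U))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), reverse all edges, or multiply the labels of the edges
leaving the inputs by $c$. For~(2), take the union of the programs
and identify corresponding inputs and corresponding outputs. For~(3),
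identify the outputs of the first program with the inputs of the
second. Part~(4) follows because $\varphi$ is given by a polynomial
of degree less than $p$.
\end{proof}

For $c\in\FF$, let $\nz(c)$ be $1$ if $c\neq0$ and $0$ if $c=0$. For
a vector $z$, let $\nu(z)$ be the integer $\sum_i\nz(z_i)2^i$. Thus
$\nu(z)$ and the support of $z$ determine each other. Given $s\geq1$,
we define the following functions of
$z\in\FF^{\lceil\log_2s\rceil}$ and $\eta\in\FF^s$.
\begin{itemize}
\item $\sel_s(z)\in\FF^s$ is $\be_{\nu(z)}$ if $\nu(z)<s$, and is $0$
otherwise.
\item $\first_s(\eta)\in\FF^s$ is $\be_j$ if $j$ is the least element
of the support of $\eta$, and is $0$ if $\eta=0$.
\item $\test_s(\eta,z)\in\FF$ is $1$ if $\nu(z)<s$ and
$\eta=\be_{\nu(z)}$, and is $0$ otherwise.
\end{itemize}
When $s=1$, the vector $z$ is empty and $\nu(z)=0$.

\begin{lemma}\label{cheap}
Each of $\sel_s$, $\first_s$ and $\test_s$ has cost $O(s)$.
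\end{lemma}

\begin{proof}
By Lemma~\ref{rules}(4), we may label an edge by an arbitrary
function of one coordinate, at the price of $O(1)$ inner vertices.

The function $\sel_1$ is constant. For $s\geq2$, take a binary tree
of depth $\lceil\log_2s\rceil$ with its root as input, and label the
two edges leaving each vertex of depth $i$ by $1-\nz(z_i)$ and
$\nz(z_i)$. The appropriate $s$ leaves serve as outputs. This
computes $\sel_s$ with fewer than $4s$ edges.

For $\first_s$, take a path $v_0\to\cdots\to v_{s-1}$ with input
$v_0$, and label $v_j\to v_{j+1}$ by $1-\nz(\eta_j)$. Join $v_j$ to
the $j$th output by an edge labeled $\nz(\eta_j)$. By symmetry, the
function $\last_s$, defined using the greatest element of the
support, also has cost $O(s)$.

Finally, $\test_s(\eta,z)$ is the product of the three scalar
functions
\[\first_s(\eta)\sel_s(z)^T,\qquad\last_s(\eta)\sel_s(z)^T,\qquad
1-\nz\big(\eta\sel_s(z)^T-1\big),\]
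and Lemma~\ref{rules} applies.
\end{proof}

The next lemma is the linearization of~\cite{Higman1,Valiant},
written for alternating matrices.

\begin{lemma}\label{linearization}
Let $U$ be a $b\times b$ matrix function on $\FF^w$ of cost at most
$s$. There is an alternating matrix $\widehat A$ of size $b+2s$ with
affine entries such that
\[\rk\widehat A(u)=\rk\big(U(u)-U(u)^T\big)+2s
\quad\text{for all }u\in\FF^w.\]
\end{lemma}

\begin{proof}
By adding isolated vertices, we obtain a program for $U$ with exactly
$s$ inner vertices. Let $U_0,U_1,U_2,U_3$ be the matrices of labels
of the edges from inputs to outputs, from inputs to inner vertices,
between inner vertices, and from inner vertices to outputs,
respectively. Labels of parallel edges are added. As the graph is
acyclic, $U_2$ is nilpotent. Hence $S=I-U_2$ is invertible at every
point, and $U=U_0+U_1S^{-1}U_3$. Put
\[\widehat A=\begin{pmatrix}
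U_0-U_0^T&U_1&U_3^T\\
-U_1^T&0&-S^T\\
-U_3&S&0\end{pmatrix}.\]
The lower right block of size $2s$ is invertible, and its Schur
complement is
\[U_0-U_0^T+U_1S^{-1}U_3-(U_1S^{-1}U_3)^T=U-U^T.\qedhere\]
\end{proof}

\subsection{Generic systems}
Let $d\geq2$ be even, let $m\geq1$, and put
$\delta=\lceil2\sqrt m\,\rceil$. We call an $m$-tuple of alternating
$d\times d$ matrices over $\FF$ \emph{generic} if each of its members
is invertible and each non-trivial linear combination of them has
rank greater than $d-2\delta$.

\begin{lemma}\label{generic}
There are at least $\frac12\,3^{-m}p^{md(d-1)/2}$ generic $m$-tuples.
\end{lemma}

\begin{proof}
Choose the matrices independently and uniformly at random. The
invertible alternating matrices are
$|\mathrm{GL}_d(p)|/|\mathrm{Sp}_d(p)|$ in number, so each matrix is
invertible with probability
\[\prod_{i=1}^{d/2}(1-p^{1-2i})\geq1-\sum_{i\geq1}2^{1-2i}=\frac13.\]
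If $2\delta>d$, we are done. Otherwise, $\FF^d$ has fewer than
$4p^{2\delta(d-2\delta)}$ subspaces of dimension $2\delta$. A given
one lies in the radical of a random alternating matrix with
probability $p^{-2\delta(d-2\delta)-\delta(2\delta-1)}$. Every
non-trivial linear combination of our matrices is uniformly
distributed, and $\delta(2\delta-1)\geq3\delta^2/2\geq6m$. Therefore
the probability that some such combination has rank at most
$d-2\delta$ is less than $4p^{m-6m}\leq\frac12\,3^{-m}$.
\end{proof}


\section{Reading ranks from a complex group algebra}\label{section-ranks}

Let $U$ be a square matrix function on $\FF^w$, and let $k\leq w$. We
refer to the first $k$ coordinates as \emph{marked}. For
$J\subseteq[k]$ and an integer $\rho$, let $R_U(J,\rho)$ be the
number of $u\in\FF^w$ such that $(u_0,\ldots,u_{k-1})$ has support
$J$ and $U(u)-U(u)^T$ has rank $2\rho$.

\begin{proposition}\label{reading}
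Fix non-negative integers $b,s,w,k,\rho_0$ with $k\leq w$ and
$2\rho_0\leq b$, and put $\gamma=b-2\rho_0+1$. Write $k=\sum_rk_r$,
where $r$ runs over the primes other than $p$ and the $k_r$ are
non-negative integers. To each $b\times b$ matrix function $U$ on
$\FF^w$ of cost at most $s$, one can attach a solvable group $G_U$ of
derived length at most $3$ so that the following hold:
\begin{enumerate}
\item The order $n_0$ of $G_U$ does not depend on $U$. It satisfies
\[e_p(n_0)=w+b+2(s+\gamma+k)+1\]
and $e_r(n_0)\leq2p(2^{k_r}-1)$ for $r\neq p$.
\item If $\CC G_U\cong\CC G_{U'}$, then $R_U(J,\rho)=R_{U'}(J,\rho)$
for all $J\subseteq[k]$ and all $\rho\geq\rho_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widehat A(u)=A_0+A_1(u)$ be the matrix given by
Lemma~\ref{linearization}, where $A_0$ is constant and $A_1$ is
linear. Choose an invertible alternating matrix $\Omega$ of size
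$2\gamma$, and define a linear matrix function on $\FF^{w+1}$ by
\[M(u,u_w)=\big(u_wA_0+A_1(u)\big)\oplus u_w\Omega.\]
For $J\subseteq[k]$, put
\[\Psi_J=\sum X_p^{\rk M(u,u_w)/2},\]
the sum being over the points whose marked coordinates have support
$J$. If $u_w=0$, then $\rk M(u,u_w)\leq b+2s<2(\rho_0+s+\gamma)$. If
$u_w\neq0$, then $\rk M(u,u_w)=\rk\widehat A(u/u_w)+2\gamma$. Since
$u$ and $u/u_w$ have the same support, we conclude that
\begin{equation}\label{coefficient}
\text{the coefficient of }X_p^{\rho+s+\gamma}\text{ in }\Psi_J
\text{ is }(p-1)R_U(J,\rho)
\end{equation}
whenever $\rho\geq\rho_0$.

Let $P$ and $Z$ be the groups attached to $M$ by
Lemma~\ref{class two}, and let $z_0,\ldots,z_w$ be the standard
generators of $Z$. Enumerate the $k$ pairs $(r,(p-1)2^j)$ with
$j\in[k_r]$ as $(r_i,D_i)$, where $i\in[k]$. Let
$T_i,\alpha_i,\beta_i$ be given by Lemma~\ref{marker} for the pair
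$(r_i,D_i)$, and let $c_i$ generate $Z_{T_i}$. We define
\[G_U=(P\times T_0\times\cdots\times T_{k-1})/
\langle z_ic_i^{-1}\mid i\in[k]\rangle.\]
The formula for $e_p(n_0)$ is immediate, and for $r\neq p$ we have
\[e_r(n_0)=\sum_{j\in[k_r]}\big(2(p-1)2^j+1\big)\leq2p(2^{k_r}-1).\]
The images of $Z$ and of the normal Sylow $r_i$-subgroups of the
$T_i$ generate a normal subgroup of nilpotency class at most $2$ with
abelian quotient. Thus $G_U$ has derived length at most $3$.

The irreducible characters of $G_U$ are the products
$\chi\times\psi_0\times\cdots\times\psi_{k-1}$ in which $\chi$ lies
over some $\lambda_{(u,u_w)}$ and each $\psi_i$ lies over the
character $c_i\mapsto\omega^{u_i}$. By Lemmas~\ref{class two}
and~\ref{marker}(1), it follows that
\begin{equation}\label{expansion}
\Phi(G_U)=p^{b+2s+2\gamma}\sum_{J\subseteq[k]}\Psi_J
\prod_{i\notin J}\alpha_i\prod_{i\in J}\beta_i.
\end{equation}
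By uniqueness of binary expansions, the $2^k$ monomials
$\prod_{i\in J}X_{r_i}^{D_i}$ are distinct. They do not involve
$X_p$, so they are linearly independent over $\QQ(X_p)$. By
Lemma~\ref{marker}(2), the $2^k$ products
$\prod_{i\notin J}\alpha_i\prod_{i\in J}\beta_i$ span the same space,
and hence they too are linearly independent. These products do not
depend on $U$. Therefore \eqref{expansion} shows that $\Phi(G_U)$
determines every $\Psi_J$, and part~(2) follows
from~\eqref{coefficient}.
\end{proof}


\section{Recovering a system of alternating matrices}\label{section-recovering}

All our lower bounds are consequences of the following result.

\begin{proposition}\label{main}
Let $\pi$ be a finite set of primes. There is a constant
$C=C(\pi)\geq1$ with the following property. Let $p\in\pi$, let
$g,q,l$ be positive integers, let $t\geq2$ be a power of $2$, and put
$d=gt$ and $m=ql$. Suppose that $n$ is a $\pi$-number such that
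\begin{enumerate}
\item[(a)] $e_p(n)\geq d+m+C(g+l+qt+q\sqrt m)$, and
\item[(b)] either $\tau(n_{p'})\geq Cg^2m$ or $g=m=1$.
\end{enumerate}
Then
\[a(n)\geq\tfrac12\,3^{-m}p^{md(d-1)/2}.\]
\end{proposition}

\begin{proof}
Let $B=(B_{ij})_{i\in[q],\,j\in[l]}$ be a generic $m$-tuple of
alternating $d\times d$ matrices. We will construct a matrix function
$U_B$ of small cost such that the numbers $R_{U_B}(J,\rho)$ with
$\rho\geq d/2$ determine $B$. The set $J$ will specify one of the
matrices $B_{ij}$ and a $t\times t$ block of its inverse. The number
$\rho$ will specify a row of that block and an element of $\FF$. The
residue of $R_{U_B}(J,\rho)$ modulo $p^t$ will then show where this
element occurs in that row.

\medskip

(i) \emph{The matrix.} Put $(s_1,s_2,s_3,s_4)=(q,l,g,g)$. Our
variables are the coordinates of
\[z^{(i)}\in\FF^{\lceil\log_2s_i\rceil}\quad\text{and}\quad
\eta^{(i)}\in\FF^{s_i}\qquad(1\leq i\leq4),\]
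of a $q\times l$ matrix $x$ over $\FF$, and of
\[y\in\FF^{\log_2t},\qquad c\in\FF,\qquad\xi\in\FF^t.\]
The marked coordinates are those of the four vectors $z^{(i)}$, so
that $k=\sum_i\lceil\log_2s_i\rceil$. Define
\[B(x)=\sum_{i,j}x_{ij}B_{ij},\qquad
\theta=\prod_{i=1}^4\test_{s_i}(\eta^{(i)},z^{(i)}).\]
Using Kronecker products, define two vectors in $\FF^d$ by
\[v=\eta^{(3)}\otimes\sel_t(y),\qquad
v'=\theta\cdot\eta^{(4)}\otimes\first_t(\xi),\]
and let
\[W=\begin{pmatrix}B(x)&v^T&v'^T\\-v&0&c\\-v'&-c&0\end{pmatrix}.\]
If $B(x)$ is invertible, then its inverse is alternating, and taking
the Schur complement gives
\begin{equation}\label{probe}
\rk W=d+2\nz\big(c+vB(x)^{-1}v'^T\big).
\end{equation}

Next let $\delta=\lceil2\sqrt m\,\rceil$ and $h=2pt+\delta$. For
$\eta\in\FF^l$, let $\Sh(\eta)$ be the $h\times(h+l-1)$ matrix whose
$i$th row consists of $i$ zeros, then $\eta$, and then zeros. It has
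rank $h$ unless $\eta=0$. For a $q\times l$ matrix $x$, let $\Sh(x)$
be the $qh\times(h+l-1)$ matrix obtained by stacking the matrices
attached in this way to the rows of $x$. Put
\[K=\Sh\big(x-(\eta^{(1)})^T\eta^{(2)}\big).\]
Then
\begin{equation}\label{gap}
K=0\ \text{ if }x=(\eta^{(1)})^T\eta^{(2)},\qquad
\rk K\geq h\ \text{ otherwise.}
\end{equation}

Finally, let $\bar c\in[p]$ be the integer representing $c$. Let
$\Delta$ be the diagonal matrix in which each $y_i$ occurs $2^{i+1}p$
times and, for $1\leq j\leq p-1$, the indicator function of
$\bar c\geq j$ occurs twice. It has size $2pt-2$, and
$\rk\Delta=2(p\nu(y)+\bar c)$. We set
\[A_B=W\oplus\begin{pmatrix}0&K\\-K^T&0\end{pmatrix}
\oplus\begin{pmatrix}0&\Delta\\-\Delta&0\end{pmatrix},\]
and let $U_B$ be the strictly upper triangular part of $A_B$. Thus
$A_B=U_B-U_B^T$ and
\begin{equation}\label{half rank}
\tfrac12\rk A_B=\tfrac12\rk W+\rk K+2(p\nu(y)+\bar c).
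\end{equation}

\medskip

(ii) \emph{The order of the group.} The number $w$ of variables and
the size $b$ of $A_B$ satisfy
\[w=m+O(g+q+l+t),\qquad b=d+O(qh+l).\]
The entries of $B(x)$ are linear, so the only blocks of $U_B$ which
may have positive cost are $v^T$, $v'^T$, $K$ and $\Delta$. None of
them depends on $B$. We have $\cost(\Delta)=O(1)$ and
\begin{gather*}
v=\sel_t(y)\,(\eta^{(3)}\otimes I_t),\qquad
v'=\theta\cdot\first_t(\xi)\,(\eta^{(4)}\otimes I_t),\\
K=\Sh(x)-\big((\eta^{(1)})^T\otimes I_h\big)\Sh(\eta^{(2)}).
\end{gather*}
Lemmas~\ref{rules} and~\ref{cheap} now give $\cost(U_B)\leq s$ for
some $s=O(g+q+l+h)$ independent of $B$.

For $r\in\pi\setminus\{p\}$, let $k_r$ be the largest integer with
$2p(2^{k_r}-1)\leq e_r(n)$, and let $k_r=0$ for $r\notin\pi$. Then
$2^{k_r}\geq(e_r(n)+1)/(4p)$, and hence
\[\prod_r2^{k_r}\geq(4p)^{-|\pi|}\,\tau(n_{p'}).\]
On the other hand, $2^k\leq16g^2m$, and $k=0$ if $g=m=1$. If $C$ is
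large enough, it follows from~(b) that $\sum_rk_r\geq k$. After
decreasing some of the $k_r$, we may assume that equality holds.

We apply Proposition~\ref{reading} with these parameters and with
$\rho_0=d/2$, so that $\gamma=O(qh+l)$. The groups $G_{U_B}$ have a
common order $n_0$, with $e_r(n_0)\leq e_r(n)$ for $r\neq p$ and
\[e_p(n_0)=d+m+O(g+l+qh).\]
As $h=O(t+\sqrt m)$, hypothesis~(a) shows that $n_0\mid n$ if $C$ is
large enough. By Lemmas~\ref{products}(1) and~\ref{generic}, it
remains to prove that $\CC G_{U_B}$ determines $B$.

\medskip

(iii) \emph{Recovering $B$.} Fix $a_j\in[s_j]$ for $1\leq j\leq4$,
and fix $i\in[t]$ and $c_0\in\FF$. Let $J$ be the support of the
marked coordinates which corresponds to $\nu(z^{(j)})=a_j$ for all
$j$. Put
\[\rho=d/2+2(pi+\bar c_0),\qquad x_0=\be_{a_1}^T\be_{a_2}.\]
Note that $d/2\leq\rho<d/2+2pt$. At a point whose marked coordinates
have support $J$, we have $\theta=1$ if $\eta^{(j)}=\be_{a_j}$ for
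all $j$, and $\theta=0$ otherwise. We divide the points counted by
$R_{U_B}(J,\rho)$ into four classes.

First consider the points with $\theta=0$. This condition does not
involve $\xi$, and when it holds, the matrix $A_B$ does not depend on
$\xi$. The number of points in this class is therefore divisible
by~$p^t$.

Second, the number of points with $\theta=1$ and $x=0$ does not
depend on $B$.

Third, there are no points with $\theta=1$ and $x\notin\{0,x_0\}$.
Indeed, we would have $\rk W\geq\rk B(x)>d-2\delta$ since $B$ is
generic, and $\rk K\geq h$ by~\eqref{gap}. Then \eqref{half rank}
would give $\rho>d/2-\delta+h=d/2+2pt$.

Finally suppose that $\theta=1$ and $x=x_0$. Then $K=0$, and
$B(x)=B_{a_1a_2}$ is invertible. By \eqref{probe}
and~\eqref{half rank},
\[\tfrac12\rk A_B=d/2+2(p\nu(y)+\bar c)
+\nz\big(c+vB_{a_1a_2}^{-1}v'^T\big).\]
This equals $\rho$ if and only if
\[\nu(y)=i,\qquad c=c_0,\qquad vB_{a_1a_2}^{-1}v'^T=-c_0.\]
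When $\nu(y)=i$, we have $v=\be_{a_3t+i}$. If $\xi=0$, then $v'=0$.
For the $(p-1)p^{t-1-j}$ vectors $\xi$ whose first non-zero
coordinate is in position $j$, we have $v'=\be_{a_4t+j}$. Let
$\varepsilon_j(B)$ be $1$ if the entry of $B_{a_1a_2}^{-1}$ in row
$a_3t+i$ and column $a_4t+j$ equals $-c_0$, and let it be $0$
otherwise. The number of choices for $y$ and the marked coordinates
is a power $(p-1)^\kappa$, where $\kappa$ depends only on $J$
and~$i$. The fourth class thus contains exactly
\[(p-1)^\kappa\Big(1-\nz(c_0)+(p-1)\sum_{j\in[t]}
\varepsilon_j(B)\,p^{t-1-j}\Big)\]
points.

Now let $B'$ be a generic tuple with
$\CC G_{U_B}\cong\CC G_{U_{B'}}$. By Proposition~\ref{reading}(2), we
have $R_{U_B}(J,\rho)=R_{U_{B'}}(J,\rho)$. Since $p-1$ is invertible
modulo $p^t$, the above counts yield
\[\sum_{j\in[t]}\varepsilon_j(B)\,p^{t-1-j}\equiv
\sum_{j\in[t]}\varepsilon_j(B')\,p^{t-1-j}\pmod{p^t}.\]
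Comparing digits in base $p$, we get
$\varepsilon_j(B)=\varepsilon_j(B')$ for all $j\in[t]$. As $a_3$,
$a_4$, $i$ and $c_0$ were arbitrary, the matrices $B_{a_1a_2}$ and
$B'_{a_1a_2}$ have the same inverse. This holds for all $a_1$ and
$a_2$, and so $B=B'$.
\end{proof}


\section{Group algebras of bounded dimension - Theorem~A}\label{section-A}

As in Higman's count, we maximize $md^2/2$ for a given value of $d+m$
by taking $d$ close to $2m$.

\begin{proof}[\textbf{Proof of Theorem~\textup{A}}]
If $n\leq N$, then $e_p(n)\leq L$ for all $p$, and so
$H(n)\leq\frac2{27}L^2\log N$. Lemma~\ref{groups} gives
\[\log_2\sum_{n\leq N}a(n)\leq\log_2\sum_{n\leq N}f(n)
\leq\frac2{27}L^3+O(L^{8/3}).\]

For the lower bound, let $C$ be the constant of
Proposition~\ref{main} for $\pi=\{2,3,5\}$, and take $p=2$. Let
$L_0=L-C_1L^{5/6}$, where $C_1$ is a constant to be chosen, and
assume that $L$ is large. Let $t$ be the power of $2$ with
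$L^{2/3}/2<t\leq L^{2/3}$, and put
\[q=\lfloor L^{1/6}\rfloor,\qquad
g=\Big\lfloor\frac{2L_0}{3t}\Big\rfloor,\qquad
l=\Big\lfloor\frac{L_0}{3q}\Big\rfloor.\]
Then $d=gt$ and $m=ql$ satisfy
\[d+m\leq L_0,\qquad g+l+qt+q\sqrt m\leq5L^{5/6},\qquad
g^2m\leq4L^{5/3}.\]
Hence the hypotheses of Proposition~\ref{main} hold for
\[n=2^e\,15^j,\quad\text{where }e=\lceil L_0+5CL^{5/6}\rceil
\text{ and }j=\lceil2\sqrt C\,L^{5/6}\rceil.\]
If $C_1$ is large enough in terms of $C$, then $n\leq N$. Since
$d=2L/3-O(L^{5/6})$ and $m=L/3-O(L^{5/6})$, we obtain
\[\log_2a(n)\geq\frac{md(d-1)}2-O(m)=\frac2{27}L^3-O(L^{17/6}).\]
Both assertions of the theorem follow.
\end{proof}

Three primes are needed here. Suppose that $n\leq N$ has no prime
divisors other than $p$ and $r$. In a group of order $n$, the degree
$p^ir^j$ has multiplicity at most $2^{L-2i-2j}$. Therefore
\[\log_2a(n)\leq\sum_{i+j\leq L/2}(L-2i-2j+1)=\frac1{24}L^3+O(L^2),\]
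and $1/24<2/27$.


\section{Completion of the proofs of Theorems~B and~C}\label{section-BC}

In this section $\pi$ is fixed, $C=C(\pi)$ is the constant of
Proposition~\ref{main}, and implied constants may depend on $\pi$.
For large $\pi$-numbers $n$, we have $\max_pe_p(n)\asymp\log n$ and
hence $H(n)\asymp(\log n)^3$.

\begin{proof}[\textbf{Proof of Theorem~\textup{B}}]
The upper bound is~\eqref{upper}. For the lower bound, choose
$p\in\pi$ for which $\mu=e_p(n)$ is maximal. Let $t$ be the largest
power of $2$ not exceeding $\mu/(4C+2)$. Put $g=q=1$ and
\[l=m=\max\big\{1,\ \min\{t,\lfloor\tau(n_{p'})/C\rfloor\}\big\}.\]
Then $d=t$ and $m\leq t$, so hypothesis~(a) of
Proposition~\ref{main} holds. Hypothesis~(b) holds by the choice of
$m$. Since $t\asymp\mu$ and $m\asymp\min\{\mu,\tau(n_{p'})\}$, we get
\[\log a(n)\gg mt^2\asymp\min\{\mu^3,\ \mu^2\tau(n_{p'})\}\]
for large $n$. The theorem follows, because $\mu\asymp\log n$ and
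$\tau(n)=(\mu+1)\tau(n_{p'})$.
\end{proof}

For Theorem~C, we first obtain the full contribution of a single
prime.

\begin{lemma}\label{one prime}
Let $p\in\pi$, and let $n$ run through $\pi$-numbers in such a way
that $e=e_p(n)\to\infty$ and $\tau(n_{p'})/e\to\infty$. Then
\[\log_pa(n)\geq\Big(\frac2{27}-o(1)\Big)e^3.\]
\end{lemma}

\begin{proof}
Fix an integer $q\geq6C$ and put $e_0=(1-3C/q)e$. Let $t$ be the
power of $2$ with $e/(2q^2)<t\leq e/q^2$, and let
\[g=\Big\lfloor\frac{2e_0}{3t}\Big\rfloor,\qquad
l=\Big\lfloor\frac{e_0}{3q}\Big\rfloor.\]
Then $1\leq g\leq2q^2$, and $d=gt$ and $m=ql$ satisfy $d+m\leq e_0$.
Eventually we have
\[g+l+qt+q\sqrt m\leq2q^2+2e/q+q\sqrt e\leq3e/q\]
and $Cg^2m\leq4Cq^4e\leq\tau(n_{p'})$, so Proposition~\ref{main}
applies. As $d\geq2e_0/3-e/q^2$ and $m\geq e_0/3-q$, it gives
\[\liminf\frac{\log_pa(n)}{e^3}\geq\frac2{27}-O(1/q).\]
Now let $q\to\infty$.
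\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\textup{C}}]
By Lemma~\ref{groups}, we have $\log a(n)\leq\log f(n)\sim H(n)$. For
the reverse inequality, fix $0<\epsilon<1$, put $s=|\pi|$, and let
$\pi_0$ be the set of those $p\in\pi$ with $e_p\geq\epsilon\log n$.
For $p\in\pi_0$, define
\[n(p)=p^{\lfloor(1-\epsilon)e_p\rfloor}
\prod_{r\in\pi\setminus\{p\}}r^{\lfloor\epsilon e_r/s\rfloor}.\]
The product of the numbers $n(p)$ divides $n$. Since
$1+\lfloor\epsilon e_r/s\rfloor\geq\epsilon(1+e_r)/(2s)$, we have
\[\frac{\tau(n(p)_{p'})}{e_p}\geq
\Big(\frac\epsilon{2s}\Big)^{s}\frac{\tau(n)}{e_p(e_p+1)}
\longrightarrow\infty.\]
Thus Lemma~\ref{one prime} applies to each $n(p)$, and
Lemma~\ref{products}(2) yields
\[\log a(n)\geq\big((1-\epsilon)^3-o(1)\big)\,\frac2{27}
\sum_{p\in\pi_0}e_p^3\log p-O(\log n).\]
The primes outside $\pi_0$ contribute at most $\epsilon^2(\log n)^3$
to $H(n)$. Hence $\liminf\log a(n)/H(n)\geq1-O(\epsilon)$, and we let
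$\epsilon\to0$.
\end{proof}

We finish by stating what these estimates mean for Brauer's second
problem.

\begin{corollary}\label{fibers}
Fix $\epsilon>0$, and let $n\to\infty$ through $\pi$-numbers.
\begin{enumerate}
\item If $\tau(n)/(\log n)^2\to0$, then for almost every group $G$ of
order $n$, at least $f(n)^{1-\epsilon}$ groups have complex group
algebra isomorphic to $\CC G$.
\item If $\tau(n)/(\log n)^2\to\infty$, then almost every complex
group algebra of dimension $n$ arises from at most $f(n)^\epsilon$
groups.
\end{enumerate}
\end{corollary}

\begin{proof}
In case~(1), we have $a(n)=f(n)^{o(1)}$ by \eqref{upper} and
Lemma~\ref{groups}. The number of exceptional groups is therefore at
most $a(n)f(n)^{1-\epsilon}=o(f(n))$. In case~(2), the number of
exceptional algebras is at most $f(n)^{1-\epsilon}$, which is
$o(a(n))$ by Theorem~C.
\end{proof}


\end{document}
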